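\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newenvironment{enumr}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\clf}{\overline{\mathcal{F}}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hU}{\widehat{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
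\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The Martino--Priddy conjecture for locally finite groups]
{The Martino--Priddy conjecture fails for locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $p$, we construct continuum many countable locally finite
groups that have the same fusion systems at all primes, but whose
$p$-completed classifying spaces are pairwise inequivalent. We also
construct a sequentially realizable fusion system, over a $p$-group of
infinite rank, that is not the fusion system of any locally finite group.
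In the positive direction, we show that fusion determines the $p$-local
stable homotopy type of $BG$ for every countable locally finite group $G$,
and describe a class of infinite locally finite groups that can be
recovered from their $p$-completed classifying spaces.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about how much of the $p$-local homotopy theory of a locally
finite group is recorded by its fusion system. A group is \emph{locally
finite} if every finite subset lies in a finite subgroup. For such a group
$G$ and a prime $p$, we write $\Syl^*_p(G)$ for the set of $p$-subgroups
$S\le G$ that contain a conjugate of each finite $p$-subgroup of $G$. The
\emph{fusion system} $\calf_S(G)$ consists of the subgroups of $S$ and the
homomorphisms between them given by conjugation in $G$. Its \emph{closure}
$\clf_S(G)$ consists of the homomorphisms that are given by conjugation on
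each finite subgroup. We write $BG\pcom$ for the Bousfield--Kan
$p$-completion \cite{BK} of the classifying space of $G$.

The Martino--Priddy conjecture \cite{MP2} says that finite groups with
isomorphic fusion systems at $p$ have homotopy equivalent $p$-completed
classifying spaces. It was proved by Oliver \cite{O1,O2}, and later proofs
are due to Chermak \cite{Ch1} and to Glauberman and Lynd \cite{GL}. Broto,
Levi, and Oliver extended the theory to groups with discrete $p$-toral Sylow
subgroups in \cite{BLO3}. In \cite[Theorem A]{BLO10}, they associate a
saturated fusion system and a linking system to every locally finite group
that is \emph{$p$-artinian}, meaning that its $p$-subgroups satisfy the
descending chain condition. Together with the uniqueness theorem of Levi and
Libman \cite{LL}, their theorem shows that $\clf_S(G)$ determines $BG\pcom$
for all such $G$.

Parts of the theory are known to survive without the chain condition.
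Molinier \cite{Mo} describes $BG\pcom$ by a linking system under certain
countability hypotheses, and there is a theory of localities over other
infinite $p$-groups (see \cite{Ch2}). Above all, the stable elements theorem
\cite[Theorem C]{BLO10} shows that $\clf_S(G)$ determines the ring
$H^*(G;\F_p)$ for \emph{every} locally finite group $G$ and every
$S\in\Syl^*_p(G)$. This leads one to ask whether it always determines
$BG\pcom$. Our main theorem says that it does not.

\begin{Th} \label{ThA}
For each prime $p$, there is a family of $2^{\aleph_0}$ countable locally
finite groups such that the following hold for any two distinct members $G$
and $G'$.
\begin{enuma}
\item For every prime $r$, including $r=p$, there are $S\in\Syl^*_r(G)$ and
$S'\in\Syl^*_r(G')$ such that $\clf_S(G)\cong\clf_{S'}(G')$.
\item The spaces $BG$ and $BG'$ are stably homotopy equivalent, and
$\pi_j(BG\pcom)\cong\pi_j(BG'\pcom)$ for all $j\ge1$.
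\item The spaces $BG\pcom$ and $BG'\pcom$ are not homotopy equivalent.
\end{enuma}
The groups are residually finite and have finite exponent. They can be taken
all to be solvable. They can instead be taken all to be perfect, with
$BG\pcom$ simply connected.
\end{Th}

This is Theorem \ref{t:main} below. The failure is not caused by passing to
closures: after extending the groups by an elementary abelian $p'$-group,
which does not change $BG\pcom$, one can arrange that the systems
$\calf_S(G)$ at $p$ are themselves isomorphic (Proposition
\ref{p:unclosed}).

Theorem \ref{ThA} is a failure of uniqueness, and there is a matching
failure of existence. Following \cite{BLO9}, a fusion system is
\emph{sequentially realizable} if it is the closure of an increasing union
of fusion systems of finite groups. Over discrete $p$-toral groups, this is
the weakest of the four kinds of realizability compared in \cite{BLO10}, and
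the authors of that paper point out the difficulty of finding any example
that separates them. We give such an example over a $p$-group of infinite
rank.

\begin{Th} \label{ThB}
For each prime $p$, there is a sequentially realizable fusion system, over a
countable nilpotent $p$-group of finite exponent, that is not isomorphic to
$\clf_S(G)$ for any locally finite group $G$ and any $S\in\Syl^*_p(G)$.
\end{Th}

Theorem \ref{ThB} is shown as Theorem \ref{t:exotic}. It does not settle the
corresponding question over discrete $p$-toral groups, about which we make
no claim.

To distinguish the spaces in Theorem \ref{ThA}, we show that they remember
the groups themselves.

\begin{Th} \label{ThC}
Let $G$ and $G'$ be uniformly $p$-constrained groups (Definition
\ref{d:uniform}). Then $BG\pcom\simeq BG'\pcom$ if and only if $G\cong G'$.
\end{Th}

Our last result shows that among countable groups, the failure is a purely
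unstable one. For finite groups it is well known (see \cite{MP1,Ra}).

\begin{Th} \label{ThD}
Let $G$ and $G'$ be countable locally finite groups, with $S\in\Syl^*_p(G)$
and $S'\in\Syl^*_p(G')$. If $\clf_S(G)\cong\clf_{S'}(G')$, then
$(\Sigma^\infty BG)_{(p)}\simeq(\Sigma^\infty BG')_{(p)}$.
\end{Th}

Theorems \ref{ThC} and \ref{ThD} are shown as Theorems \ref{t:rigid} and
\ref{t:stable}.

The examples in Theorem \ref{ThA} start from two embeddings of a finite
group $A$ in a finite group $\Gamma$ that are conjugate on every Sylow
subgroup, but whose images are not related by any automorphism of $\Gamma$.
Losey and Stonehewer \cite{LS} already observed that complements in a
solvable group can be conjugate on all Sylow subgroups without being
conjugate (see also \cite{Bu}), and we need a sharper form of this at each
prime. Our groups are unions of finite groups $A^{2^n}\times\Gamma^n$, where
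each new copy of $\Gamma$ is attached using one of the two embeddings. The
fusion systems do not see which embeddings were chosen, while the homotopy
type of $BG\pcom$ recovers from those choices an arbitrary closed subset of
the Cantor set, up to homeomorphism.

Section \ref{s:background} contains the definitions and the proof of Theorem
\ref{ThD}, and Theorem \ref{ThC} is proved in Section \ref{s:rigid}. The
finite groups are constructed in Section \ref{s:finite}, and are used to
prove Theorem \ref{ThA} in Section \ref{s:main} and Theorem \ref{ThB} in
Section \ref{s:exotic}. The classification of finite simple groups is not
used.

\bigskip

\noindent\textbf{Notation: } The following conventions are in force
throughout.
\begin{itemize}
\item Maps are composed from right to left, and $c_x(g)={}^xg=xgx^{-1}$.
\item For $P,Q\le G$, $\Hom_G(P,Q)$ is the set of maps $c_x|_P$ with $x\in G$
and ${}^xP\le Q$.
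\item $\Rep(K,G)$ is the set of $G$-conjugacy classes of homomorphisms
$K\to G$.
\item $\N=\{1,2,\dots\}$, and ``almost all'' means ``all but finitely many''.
\item For a finite group $K$, we take $BK$ to be the bar construction, so
that its skeleta are finite complexes. Homotopies are unbased.
\end{itemize}

\section{Fusion systems of locally finite groups} \label{s:background}

The following definitions agree with those in \cite{BLO10} when $G$ is
$p$-artinian (see Lemma 1.6, Definition 1.14, and Proposition 6.3 there).

\begin{Defi} \label{d:fusion}
Let $S$ be a locally finite $p$-group.
\begin{enuma}
\item If $S\le G$, then $\calf_S(G)$ and $\clf_S(G)$ are the categories whose
objects are the subgroups of $S$, where the morphisms from $P$ to $Q$ are the
members of $\Hom_G(P,Q)$ in the first case, and the homomorphisms $\varphi$
such that $\varphi|_R\in\Hom_G(R,Q)$ for all finite $R\le P$ in the second.
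\item Assume $S$ is the union of finite subgroups $S_0\le S_1\le\cdots$, and
that $\calf_0\subseteq\calf_1\subseteq\cdots$, where $\calf_n=\calf_{S_n}(K_n)$
for some finite group $K_n$ with $S_n\in\Syl_p(K_n)$. The homomorphisms
between subgroups of $S$ whose restriction to each finite subgroup lies in
some $\calf_n$ form a fusion system over $S$. Systems of this form are
\emph{sequentially realizable}.
\item Fusion systems over $S$ and $S'$ are \emph{isomorphic} if some group
isomorphism $S\to S'$ identifies their morphisms.
\end{enuma}
\end{Defi}

Thus $\clf_S(G)$ carries the same information as the sets $\Hom_G(P,S)$ for
finite $P\le S$. If $G$ is the union of finite subgroups $G_0\le G_1\le\cdots$,
and $S$ is the union of a nested sequence of Sylow $p$-subgroups of the
$G_n$, then $S\in\Syl^*_p(G)$ and $\clf_S(G)$ is sequentially realizable.

\subsection{The stable homotopy type} \leavevmode

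We recall the standard extension to spectra of the theorem of Cartan and
Eilenberg \cite[Theorem XII.10.1]{CE}.

\begin{Lem} \label{l:CE}
Let $X$ be a $p$-local spectrum, let $K$ be a finite group, and fix
$T\in\Syl_p(K)$. Then restriction sends $X^0(BK)$ bijectively to the set of
those $x\in X^0(BT)$ such that $\varphi^*(x)=x|_P$ for all $P\le T$ and
$\varphi\in\Hom_K(P,T)$.
\end{Lem}

\begin{proof}
Let $u=\trf_T^K(1)$, an element of the $p$-local stable cohomotopy ring of
$BK$. It is a unit, since $BK$ is connected and the augmentation $[K:T]$ of
$u$ is prime to $p$. The composite $\trf\circ\Res$ is multiplication by $u$,
so $\Res$ is injective. Its image satisfies the stated condition.
Conversely, if $x$ satisfies that condition, then the double coset formula
gives $\Res(\trf(x))=\Res(u)\cdot x$, so $x=\Res(u^{-1}\trf(x))$.
\end{proof}

The same holds in reduced cohomology, which is a natural direct summand.

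\begin{Thm} \label{t:stable}
Let $G$ and $G'$ be countable locally finite groups such that
$\clf_S(G)\cong\clf_{S'}(G')$ for some $S\in\Syl^*_p(G)$ and
$S'\in\Syl^*_p(G')$. Then
$(\Sigma^\infty BG)_{(p)}\simeq(\Sigma^\infty BG')_{(p)}$. If the hypothesis
holds for every prime, then $\Sigma^\infty BG\simeq\Sigma^\infty BG'$.
\end{Thm}

\begin{proof}
Identify $S$ with $S'$, and set $X=(\Sigma^\infty BG)_{(p)}$ and
$X'=(\Sigma^\infty BG')_{(p)}$. For each finite $p$-subgroup $P\le G$, choose
$\varphi\in\Hom_G(P,S)$, and let $x_P\in[\Sigma^\infty BP,X']$ be induced by
$P\xrightarrow{\varphi}S\le G'$. Any two choices of $\varphi$ are conjugate in
$G'$ by hypothesis. So the classes $x_P$ are well defined, and are compatible
with inclusions and with conjugation in $G$.

By Lemma \ref{l:CE}, for each finite $K\le G$, there is a unique
$x_K\in[\Sigma^\infty BK,X']$ that restricts to $x_P$ for each $p$-subgroup
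$P\le K$. By uniqueness, these are compatible with inclusions. Since $BG$ is
the telescope of a sequence of spaces $BK$, there is a map
$\theta\colon X\to X'$ that restricts to $x_K$ for all $K$. Construct
$\theta'\colon X'\to X$ in the same way. The groups
$\widetilde H_*(G;\Z_{(p)})$ are generated by the images of
$\widetilde H_*(P;\Z_{(p)})$ for finite $P\le S$, and $\theta'\theta$ is the
identity on those images. The same holds for $G'$ and $\theta\theta'$. So
$\theta$ is a homology isomorphism of connective $p$-local spectra, and hence
an equivalence.

The last statement follows since $\Sigma^\infty BG$ has torsion homology, and
so is the wedge of its localizations at all primes.
\end{proof}

\subsection{Fusion of infinite subgroups} \leavevmode

The next proposition shows that one cannot hope to determine $BG\pcom$ by
using $\calf_S(G)$ in place of its closure. The construction is a
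modification of \cite[Example 6.17]{BLO10}.

\begin{Prop} \label{p:unclosed}
Let $G$ be a countable locally finite group, fix $S\in\Syl^*_p(G)$, and let
$r\ne p$ be a prime. Then there are a countable group $G^+=N\rtimes G$, with
$N$ an elementary abelian $r$-group, and $S^+\in\Syl^*_p(G^+)$ that projects
isomorphically to $S$, such that under this identification,
\[ \Hom_{G^+}(P,S^+)=\begin{cases}
\Hom_G(P,S) & \text{if $P$ is finite}\\
\Hom_S(P,S) & \text{if $P$ is infinite.}\end{cases} \]
Thus $(BG^+)\pcom\simeq BG\pcom$, and $\calf_{S^+}(G^+)$ depends only on
$\clf_S(G)$.
\end{Prop}

\begin{proof}
Write $S$ as the union of finite subgroups $S_0\le S_1\le\cdots$. Let $M$ be
an $\F_r$-vector space with basis $e_0,e_1,\dots$. Let $G$ act by left
translation on the group $\widehat N$ of all functions $G\to M$, let
$N\le\widehat N$ consist of those with finite support, and set
$G^+=N\rtimes G$. The projection $G^+\to G$ is a mod $p$ homology
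isomorphism, so $(BG^+)\pcom\simeq BG\pcom$.

Define $\xi\in\widehat N$ by letting $\xi(x)=e_n$ if $x\in S$ and $n$ is least
such that $x\in S_n$, and $\xi(x)=0$ if $x\notin S$. For $s\in S_n$, the
function $\xi-s\xi$ is supported in $S_n$. So the conjugate $S^+={}^\xi S$,
formed in $\widehat N\rtimes G$, lies in $G^+$. Two finite $p$-subgroups of
$G^+$ with the same image $P$ in $G$ are $N$-conjugate since $H^1(P;N)=0$.
This proves that $S^+\in\Syl^*_p(G^+)$, and proves the formula for finite $P$.

Now let $P\le S$ be infinite, and assume $(\eta,h)\in G^+$ conjugates
${}^\xi P$ into ${}^\xi S$. Then $(\zeta,h)$ conjugates $P$ into $S$, where
$\zeta=\eta+h\xi-\xi$. So ${}^hP\le S$, and $\zeta$ is fixed by ${}^hP$ and
hence constant on ${}^hP$. If $h\notin S$, then $h\xi$ vanishes on $S$, so
$\xi=\eta-\zeta$ takes only finitely many values on ${}^hP$. This is
impossible since $\xi|_S$ is finite-to-one. Thus $h\in S$, and the given
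morphism corresponds to $c_h\in\Hom_S(P,S)$.
\end{proof}

\section{Groups determined by their
\texorpdfstring{$p$}{p}-completed classifying spaces} \label{s:rigid}

\begin{Defi} \label{d:uniform}
A group $G$ is \emph{uniformly $p$-constrained} if it is the union of finite
subgroups $G_0\le G_1\le\cdots$ such that
\begin{enuma}
\item there is a finite set $\calk$ of finite groups such that each $G_n$ is
a direct product of copies of members of $\calk$;
\item each $G_n$ is a retract of $G$; and
\item each $G_n$ has a normal $p$-subgroup $N_n$ such that $C_G(N_n)$ is a
$p$-group.
\end{enuma}
\end{Defi}

We use the following facts about $p$-completion. It commutes with finite
products and sends mod $p$ homology isomorphisms to equivalences
\cite[I.7.2, I.5.5]{BK}. If $L$ is a finite group, then $BL\to BL\pcom$ is a
mod $p$ homology isomorphism, all homotopy groups of $BL\pcom$ are finite
$p$-groups, and $\pi_1(BL\pcom)\cong L/O^p(L)$ (see \cite[VII.4.3]{BK} and
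\cite[\S\,III.1]{AKO}). We also need to know the maps out of classifying
spaces of $p$-groups.

\begin{Prop}[{\cite{Mi} and \cite[Proposition 2.1]{BLO1}}] \label{p:maps}
Let $P$ be a finite $p$-group and $L$ a finite group. Then $\rho\mapsto B\rho$
defines a bijection $\Rep(P,L)\to[BP,BL\pcom]$. For each $\rho$, the natural
map $BC_L(\rho(P))\pcom\to\map(BP,BL\pcom)_{B\rho}$ is a weak equivalence.
\end{Prop}

\begin{Lem} \label{l:algebraic}
Let $K$ and $L$ be finite groups, and let $N\nsg K$ be a $p$-subgroup. Let
$u\colon BK\to BL\pcom$ be such that $u|_{BN}\simeq B\rho$, where
$C_L(\rho(N))$ is a $p$-group. Then $u\simeq B\varphi$ for some
$\varphi\in\Hom(K,L)$, and $\varphi$ is unique up to conjugacy in $L$.
\end{Lem}

\begin{proof}
The group $K/N$ acts freely on $EK/N\simeq BN$, so for every space $X$,
$\map(BK,X)$ is equivalent to the homotopy fixed point space
$\map(EK/N,X)^{h(K/N)}$. Consider the equivariant map
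\[ \map(EK/N,BL)\longrightarrow\map(EK/N,BL\pcom). \]
On each side, the components are indexed by $\Rep(N,L)$, and those indexed by
homomorphisms whose image has a $p$-group as centralizer form an invariant
subspace. The map is a weak equivalence between these subspaces by
Proposition \ref{p:maps}, since classifying spaces of finite $p$-groups are
$p$-complete. So it induces a bijection between the components of their
homotopy fixed point spaces. Since $[BK,BL]=\Rep(K,L)$, this is the claim.
\end{proof}

Now let $G$ be uniformly $p$-constrained, and let $Y_G$ be the mapping
telescope of the spaces $(BG_n)\pcom$. Let $\iota_n\colon(BG_n)\pcom\to Y_G$ be
the inclusions. A retraction of $G$ onto $G_m$ induces a map
$r_m\colon Y_G\to(BG_m)\pcom$, and for $n\le m$, $r_m\iota_n$ is induced by the
inclusion $G_n\le G_m$.

\begin{Lem} \label{l:telescope}
If $G$ is uniformly $p$-constrained, then $BG\pcom\simeq Y_G$.
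\end{Lem}

\begin{proof}
For $L\in\calk$ and $j\ge1$, the finite $p$-group $\pi_j(BL\pcom)$ has a finite
central series, invariant under $\pi_1(BL\pcom)$, whose quotients are
elementary abelian with trivial action. By Definition \ref{d:uniform}(a), the
exponent of $\pi_j((BG_n)\pcom)$ and the nilpotency class of the action of the
fundamental group on it (by conjugation if $j=1$) are therefore bounded
independently of $n$. These bounds pass to the colimit. So $Y_G$ is a
nilpotent space each of whose homotopy groups has finite $p$-power exponent,
and hence is $p$-complete \cite[\S\,III.5]{BK}. The natural map from the
telescope of the $BG_n$ to $Y_G$ is a mod $p$ homology isomorphism, so
$BG\pcom\simeq(Y_G)\pcom\simeq Y_G$.
\end{proof}

For a finite group $K$ and two maps $u,v\colon BK\to X$, we write $u\approx v$
if they are homotopic on each skeleton of $BK$. This relation is preserved by
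composition with maps out of $X$, and with maps induced by homomorphisms of
finite groups into $K$. For finite $L$,
\begin{equation} \label{e:phantom}
u\approx v\colon BK\to BL\pcom \quad\Longrightarrow\quad u\simeq v,
\end{equation}
since the obstruction lies in $\lim^1$ of a tower of finite groups. A
homomorphism $\varphi\colon K\to G$ has image in some $G_n$, and so induces a
map $B\varphi\colon BK\to Y_G$.

\begin{Lem} \label{l:weak}
Let $G$ be uniformly $p$-constrained, let $K$ be a finite group, and let
$u\colon BK\to Y_G$ be a map. Assume that either
\begin{enumr}
\item $K$ is a $p$-group; or
\item there are a normal $p$-subgroup $N\nsg K$ and $\rho\in\Hom(N,G)$ such
that $u|_{BN}\approx B\rho$ and $C_G(\rho(N))$ is a $p$-group.
\end{enumr}
Then $u\approx B\varphi$ for some $\varphi\in\Hom(K,G)$, unique up to conjugacy
in $G$.
\end{Lem}

\begin{proof}
For all large $m$, there is $\varphi_m\in\Hom(K,G_m)$, unique up to conjugacy
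in $G_m$, such that $r_mu\simeq B\varphi_m$. This holds by Proposition
\ref{p:maps} in case (i), and by \eqref{e:phantom} and Lemma
\ref{l:algebraic} in case (ii). If $u\approx B\varphi$, then
$r_mu\simeq B\varphi$ for large $m$ by \eqref{e:phantom}, so $\varphi$ is
conjugate to $\varphi_m$. This proves uniqueness.

There are only finitely many homomorphisms from $K$ to members of $\calk$. So
by \eqref{e:phantom}, there is an integer $k$ with the following property: if
$L\in\calk$, and two maps $BK\to BL\pcom$ induced by homomorphisms are
homotopic on the $k$-skeleton, then they are homotopic. The same $k$ works for
products of members of $\calk$, and hence for all $G_m$.

For each $j$, the restriction of $u$ to the $j$-skeleton factors up to
homotopy through some $\iota_n$. Hence
\begin{equation} \label{e:skeleton}
u\simeq\iota_mr_mu\simeq\iota_m B\varphi_m
\quad\text{on the $j$-skeleton, for all large $m$.}
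\end{equation}
Fix a large $m$ for which this holds with $j=k$, and set $\varphi=\varphi_m$.
For each $l\ge m$, the maps $B\varphi_l\simeq r_lu$ and $B\varphi$ from $BK$ to
$(BG_l)\pcom$ are homotopic on the $k$-skeleton, and so are homotopic. Now
\eqref{e:skeleton} shows that $u\approx B\varphi$.
\end{proof}

\begin{Thm} \label{t:rigid}
If $G$ and $G'$ are uniformly $p$-constrained and $BG\pcom\simeq BG'\pcom$,
then $G\cong G'$.
\end{Thm}

\begin{proof}
Let $N_n\nsg G_n\le G$ and $N'_n\nsg G'_n\le G'$ be as in Definition
\ref{d:uniform}. By Lemma \ref{l:telescope}, there is a homotopy equivalence
$\theta\colon Y_G\to Y_{G'}$. By Lemma \ref{l:weak}(i), it induces bijections
\[ \theta_*\colon\Rep(P,G)\longrightarrow\Rep(P,G'), \]
natural in the finite $p$-group $P$. By naturality, $\theta_*$ preserves
trivial homomorphisms. Applying this to the subgroups of $P$, we see that
$\theta_*$ and its inverse preserve kernels.

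\smallskip

\noindent\textbf{Step 1: } We claim that if $N\le G$ is a finite $p$-subgroup
such that $C_G(N)$ is a $p$-group, and $[\rho]=\theta_*[\incl_N]$, then
$C_{G'}(\rho(N))$ is a $p$-group.

Let $x\in C_{G'}(\rho(N))$ have order prime to $p$, and choose $m$ such that
$G'_m$ contains $x$ and $\rho(N)$. Then $x$ normalizes the finite $p$-group
$R=\rho(N)C_{N'_m}(\rho(N))$. Set $\alpha=c_x|_R$, and choose an injection
$\lambda\colon R\to G$ such that $\theta_*[\lambda]=[\incl_R]$. By naturality,
$[\lambda\rho]=[\incl_N]$ and $[\lambda\alpha]=[\lambda]$. So
$\lambda\alpha=c_z\lambda$ for some $z\in G$. This element centralizes
$\lambda\rho(N)$, which is conjugate to $N$, so $z$ has $p$-power order. Hence
$\alpha$ has $p$-power order, and so $\alpha=\Id_R$. Thus $x$ centralizes
$C_{N'_m}(\rho(N))$. By Thompson's lemma \cite[Theorem 5.3.4]{Go}, applied to
the action of $\gen{x}\times\rho(N)$ on $N'_m$, it centralizes $N'_m$. Since
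$C_{G'}(N'_m)$ is a $p$-group, $x=1$.

\smallskip

\noindent\textbf{Step 2: } Call an isomorphism $\varphi\colon K\to K'$ between
finite subgroups $K\le G$ and $K'\le G'$ \emph{$\theta$-admissible} if
$\theta\circ B\incl_K\approx B\varphi$, and $K$ has a normal $p$-subgroup whose
centralizer in $G$ is a $p$-group. By Step 1, the inverse of a
$\theta$-admissible isomorphism is admissible for a homotopy inverse of
$\theta$.

For each $n$, Step 1 and Lemma \ref{l:weak}(ii) give $\psi\in\Hom(G_n,G')$ such
that $\theta\circ B\incl_{G_n}\approx B\psi$. Since $\theta_*$ preserves
kernels, $\Ker(\psi)$ has order prime to $p$. It therefore centralizes $N_n$,
and so is trivial. Thus $\psi\colon G_n\to\psi(G_n)$ is $\theta$-admissible. If
$\varphi\colon K\to K'$ is $\theta$-admissible and $K\le G_n$, then $\psi|_K$ is
conjugate to $\varphi$ by Step 1 and the uniqueness in Lemma \ref{l:weak}(ii).
So we can choose $\psi$ to extend $\varphi$.

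Hence admissible isomorphisms exist, and each can be extended to one whose
source contains any given $G_n$. By symmetry, each can be extended to one whose
target contains any given $G'_n$. Doing this alternately and taking the union,
we get an isomorphism $G\cong G'$.
\end{proof}

\section{Embeddings that are conjugate on all Sylow subgroups} \label{s:finite}

Fix a finite field $F$ of characteristic $p$ with $|F|>2$. Let $E=F^p$ be the
product ring, with standard basis $(e_i)_{i\in\Z/p}$ and identity $\one$. Let
$\sigma$ be the automorphism of $E$ that sends $e_i$ to $e_{i+1}$. Set
\[ Q=\Bigl\{t\in E^\times\,\Big|\,\prod\nolimits_it_i=1\Bigr\},\qquad
H=Q\rtimes\gen\sigma,\qquad H^+=E^\times\rtimes\gen\sigma. \]
We regard $F^\times$ as the group of scalars in $E^\times$. Since $u\mapsto u^p$
is a bijection of $F^\times$, we have $H^+=F^\times\times H$.

Let $V$ be the additive group of $E$, with the natural faithful action of
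$H^+$. The lines $Fe_i$ are irreducible and pairwise nonisomorphic
$\F_p[E^\times]$-modules, permuted transitively by $\sigma$. So $V$ is an
irreducible $\F_pH^+$-module.

Consider the skew polynomial ring over $E$ in a variable $\Pi$, with relations
$\Pi a=\sigma(a)\Pi$ for $a\in E$ and $\Pi^{p+1}=0$. The group $H^+$ acts on it
by ring automorphisms: $t\in E^\times$ fixes $E$ and sends $\Pi$ to $t\Pi$,
while $\sigma$ acts on $E$ as before and fixes $\Pi$. So $H^+$ acts on the
finite $p$-group of units
\[ \hU=\{1+a_1\Pi+\dots+a_p\Pi^p\mid a_j\in E\}. \]

\begin{Lem} \label{l:det}
There is a homomorphism $d\colon\hU\to(F,+)$ with the following properties.
\begin{enuma}
\item For $x\in\hU$, $h\in H$, and $u\in F^\times$, we have $d({}^hx)=d(x)$ and
$d({}^ux)=u^pd(x)$.
\item $C_{\hU}(Q)=\{1+a\Pi^p\mid a\in E\}$, and $d(1+a\Pi^p)$ is the sum of the
coordinates of $a$.
\item $C_{\hU}(\sigma)=\{1+u_1\Pi+\dots+u_p\Pi^p\mid u_j\in F\}$, and $d$ sends
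such an element to $u_1^p$.
\end{enuma}
In particular, $d$ vanishes on $C_{\hU}(H)$, and $C_{\hU}(E^\times)=1$.
\end{Lem}

\begin{proof}
Represent the ring by $p\times p$ matrices over $F[\epsilon]/(\epsilon^{p+1})$,
sending $E$ to the diagonal matrices, and $\Pi$ to $\epsilon$ times the
permutation matrix of $\sigma$. The $(i,j)$ entry of any matrix in the image
involves only powers $\epsilon^k$ with $k\equiv i-j\pmod p$. So the determinant
involves only $\epsilon^0$ and $\epsilon^p$. For $x\in\hU$, write
$\det(x)=1+d(x)\epsilon^p$. Then $d$ is a homomorphism since $\epsilon^{2p}=0$.

\smallskip

\noindent\textbf{(a) } Each $t\in Q$ has the form $a\sigma(a)^{-1}$ for some
$a\in E^\times$, and acts as conjugation by $a$. Also, $\sigma$ acts as
conjugation by its permutation matrix. So $H$ preserves determinants. A scalar
$u$ acts by substituting $u\epsilon$ for $\epsilon$.

\smallskip

\noindent\textbf{(b) } An element $t\in E^\times$ multiplies $e_i\Pi^j$ by the
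product of $j$ distinct coordinates of $t$. Since $F^\times\ne1$, this character
is nontrivial on $Q$ when $0<j<p$, and it is trivial on $Q$ when $j=p$. The
formula for $d$ holds since $\Pi^p$ is represented by the scalar $\epsilon^p$.

\smallskip

\noindent\textbf{(c) } The centralizer is clearly as stated. The matrix of
$\sigma$ is unipotent, so the determinant is
$(1+u_1\epsilon+\dots+u_p\epsilon^p)^p=1+u_1^p\epsilon^p$.

\smallskip

An element of $C_{\hU}(H)$ has $u_1=0$ by (b), so it lies in $\Ker(d)$ by (c).
Finally, $u\in F^\times$ multiplies $\Pi^p$ by $u^p$, so $C_{\hU}(E^\times)=1$
by (b).
\end{proof}

For the rest of the paper, we set
\begin{equation} \label{e:yz}
y=1+e_0\Pi^p\in C_{\hU}(Q)\qquad\text{and}\qquad z=1+\Pi\in C_{\hU}(\sigma).
\end{equation}
Thus $d(y)=d(z)=1$. So the coset $d^{-1}(1)$ contains an element fixed by $Q$
and an element fixed by $\sigma$, but none fixed by both. All of our examples
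come from this observation.

\begin{Prop} \label{p:pair}
There are finite groups $1\ne V_0\le A\le\Gamma$ and an injective homomorphism
$\gamma\colon A\to\Gamma$ such that
\begin{enuma}
\item $V_0$ is a normal $p$-subgroup of $\Gamma$, $C_\Gamma(V_0)$ is a
$p$-group, and $\gamma|_{V_0}=\Id$;
\item $Z(\Gamma)=1$, and $\Gamma$ is directly indecomposable;
\item for each prime $r$, there are $R\in\Syl_r(A)$ and $b\in\Gamma$ such that
$\gamma|_R=c_b|_R$; and
\item no automorphism of $\Gamma$ sends $A$ to $\gamma(A)$.
\end{enuma}
The groups $A$ and $\Gamma$ can be chosen both to be solvable, or both to be
perfect.
\end{Prop}

\begin{proof}
\textbf{The solvable case: } Set $U=\Ker(d)$, which is $H^+$-invariant by Lemma
\ref{l:det}(a). Inside $(V\times\hU)\rtimes H^+$, set
\[ V_0=V,\qquad A=V\rtimes H,\qquad \Gamma=(V\times U)\rtimes H^+,\qquad
\gamma=c_y|_A. \]
Then $\gamma(A)\le\Gamma$ since $[\hU,H]\le U$. Point (a) holds since
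$C_\Gamma(V)=V\times U$.

Since $E^\times$ has no nontrivial fixed points on $V\times U$, we have
$Z(\Gamma)=1$. Assume $\Gamma=M\times M'$. The noncentral minimal normal
subgroup $V$ lies in one of the factors, say $M$. Then $M'\le C_\Gamma(V)$ is a
$p$-group with $Z(M')\le Z(\Gamma)=1$, so $M'=1$. This proves (b).

The homomorphism $\gamma$ is the identity on $Q$, which contains a Sylow
$r$-subgroup of $A$ for each $r\ne p$. The Sylow $p$-subgroup $V\gen\sigma$ is
centralized by $z$, so on that subgroup, $\gamma$ is conjugation by
$yz^{-1}\in U$. This proves (c).

Since $V$ is a minimal normal $p$-subgroup, $O_p(\Gamma)=C_\Gamma(V)=V\times U$.
The groups $A$ and $\gamma(A)$ both have image $H$ in $\Gamma/O_p(\Gamma)=H^+$,
and $N_\Gamma(A)$ maps onto $N_{H^+}(H)$. So to prove (d), it suffices to show
that the image of $N_\Gamma(\gamma(A))$ is a proper subgroup of $N_{H^+}(H)$.
Fix $1\ne u\in F^\times$, and assume $u$ is in that image. Since
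$V\le\gamma(A)$, there is $x\in U$ such that $xu$ normalizes $\gamma(A)={}^yA$.
Then $y^{-1}xuy=wu$ normalizes $A$, where $w=y^{-1}x\cdot{}^uy\in\hU$. As $u$
normalizes $A$, so does $w$, and hence $[w,H]\le\hU\cap A=1$. So $d(w)=0$ by
Lemma \ref{l:det}. But $d(w)=u^p-1\ne0$, a contradiction.

\smallskip

\noindent\textbf{The perfect case: } Fix a multiple $m\ge5$ of $|F^\times|$.
For any group $X$, set
\[ X^\sharp=\bigl\{(x_1,\dots,x_m;\tau)\in X\wr\Alt_m\,\big|\,
x_1\cdots x_m\in[X,X]\bigr\}. \]
This is functorial in $X$, and $X^\sharp\cap X^m$ projects onto each factor
$X$. The group $X^\sharp$ is generated by $\Alt_m$ and the elements
$(x,x^{-1},1,\dots,1)$. Each of the latter is a commutator of
$(x,1,\dots,1,x^{-1})$ with a $3$-cycle, so $X^\sharp$ is perfect.

Let $A$ and $\Gamma$ be as in the solvable case. By coprime action, $V=[V,Q]$
and $U=[U,E^\times]$, so
\[ A^\sharp=V^m\rtimes H^\sharp\qquad\text{and}\qquad
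\Gamma^\sharp=(V^m\times U^m)\rtimes(H^+)^\sharp. \]
Also, $\gamma^\sharp$ is conjugation by $(y,\dots,y)$. We claim that (a)--(d)
hold for $V^m\le A^\sharp\le\Gamma^\sharp$ and $\gamma^\sharp$.

The centralizer of $V^m$ is $V^m\times U^m$, which gives (a). Each coordinate
of a central element lies in $Z(\Gamma)$, so $Z(\Gamma^\sharp)=1$. The $m$
copies of $V$ are irreducible modules for $\Gamma^\sharp\cap\Gamma^m$ with
distinct kernels, and are permuted transitively. So $V^m$ is a minimal normal
subgroup, and (b) follows as before. In the proof of (c) above, $b$ was found
in $U$. So $(b,\dots,b)\in\Gamma^\sharp$, and $\gamma^\sharp$ is conjugation by
this element on $A^\sharp\cap(R\wr\Alt_m)$, which contains a Sylow $r$-subgroup
of $A^\sharp$. This proves (c).

For (d), the element $(u,\dots,u)$ lies in $(H^+)^\sharp$ since $u^m=1$, and it
centralizes $H^\sharp$. If it were in the image of the normalizer of
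$\gamma^\sharp(A^\sharp)$, the above argument would give an element of $\hU^m$
that centralizes $H^\sharp$, and each of whose coordinates $w$ satisfies
$d(w)=u^p-1$. But each coordinate of such an element is centralized by $H$,
and we get the same contradiction.
\end{proof}

\section{Locally finite groups with the same fusion systems} \label{s:main}

Fix $V_0\le A\le\Gamma$ and $\gamma$ as in Proposition \ref{p:pair}. Let
$\Omega=\{0,1\}^\N$ be the Cantor set. A \emph{cylinder of length $n$} is a
subset obtained by prescribing the first $n$ digits. Fix a sequence
$(\omega_i)_{i\in\N}$ in $\Omega$ such that each cylinder contains $\omega_i$
for infinitely many $i$.

\begin{Defi} \label{d:GI}
Let $I\subseteq\N$. Let $\varphi^I_i\colon A\to\Gamma$ be $\gamma$ if $i\in I$,
and the inclusion if $i\notin I$.
\begin{enuma}
\item Let $G_I$ be the group of all sequences $b=(b_i)\in\Gamma^\N$ for which
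there is a locally constant function $a\colon\Omega\to A$ such that
\begin{equation} \label{e:tail}
b_i=\varphi^I_i(a(\omega_i))
\end{equation}
for almost all $i$.
\item Let $Z_I\subseteq\Omega$ be the closed set of those points each of whose
neighborhoods contains $\omega_i$ for infinitely many $i\in I$.
\end{enuma}
\end{Defi}

The function $a$ is uniquely determined by $b$, since the $\varphi^I_i$ are
injective. For $n\ge0$, let $G_{I,n}$ consist of those $b$ for which $a$ is
constant on cylinders of length $n$ and \eqref{e:tail} holds for all $i>n$. Then
$b\mapsto(a,b_1,\dots,b_n)$ is an isomorphism
\begin{equation} \label{e:Gn}
G_{I,n}\cong A^{2^n}\times\Gamma^n,
\end{equation}
and $G_I$ is the increasing union of the $G_{I,n}$. So $G_I$ is countable and
locally finite. As a subgroup of $\Gamma^\N$, it is residually finite, has
finite exponent, and is solvable if $\Gamma$ is. It is perfect if $A$ and
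$\Gamma$ are.

\begin{Lem} \label{l:GI}
For all $I,J\subseteq\N$,
\begin{enuma}
\item $G_I$ is uniformly $p$-constrained;
\item for each prime $r$, there are $S\in\Syl^*_r(G_I)$ and
$S'\in\Syl^*_r(G_J)$ such that $\clf_S(G_I)\cong\clf_{S'}(G_J)$; and
\item $\pi_j((BG_I)\pcom)\cong\pi_j((BG_J)\pcom)$ for all $j\ge1$, and these
spaces are simply connected if $A$ and $\Gamma$ are perfect.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } We use the subgroups $G_{I,n}$, with $\calk=\{A,\Gamma\}$. A
retraction onto $G_{I,n}$ is obtained by evaluating $a$ at one point in each
cylinder of length $n$, and keeping $b_1,\dots,b_n$. Let $N_n\nsg G_{I,n}$
correspond to $V_0^{2^n}\times V_0^n$ under \eqref{e:Gn}. Its projection to every
coordinate of $\Gamma^\N$ is $V_0$. So its centralizer lies in
$C_\Gamma(V_0)^\N$, which is a $p$-group.

\smallskip

\noindent\textbf{(b) } Choose $R\in\Syl_r(A)$ and $x\in\Gamma$ such that
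$\gamma|_R=c_x|_R$. Replacing $\gamma$ by $c_x^{-1}\gamma$ replaces $G_I$ and
$G_J$ by conjugates in $\Gamma^\N$, so we can assume that $\gamma|_R=\Id$. Fix
$T\in\Syl_r(\Gamma)$ containing $R$. Let $S$ be the group of all $b\in T^\N$ such
that $b_i=a(\omega_i)$ for some locally constant $a\colon\Omega\to R$ and almost
all $i$. Then $S$ lies in both $G_I$ and $G_J$.

The group $S_n=S\cap G_{I,n}=S\cap G_{J,n}$ corresponds to $R^{2^n}\times T^n$
under \eqref{e:Gn}, and so is a Sylow $r$-subgroup of $G_{I,n}$ and of $G_{J,n}$.
Hence $S$ lies in $\Syl^*_r(G_I)$ and in $\Syl^*_r(G_J)$. The isomorphism
$G_{I,n}\cong G_{J,n}$ given by \eqref{e:Gn} is the identity on $S_n$, so
$\calf_{S_n}(G_{I,n})=\calf_{S_n}(G_{J,n})$. Since this holds for all $n$, we have
$\Hom_{G_I}(P,S)=\Hom_{G_J}(P,S)$ for every finite $P\le S$.

\smallskip

\noindent\textbf{(c) } By Lemma \ref{l:telescope}, $\pi_j((BG_I)\pcom)$ is the
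colimit of the groups $\pi_j((BG_{I,n})\pcom)$. So it is the group of pairs
$(a,(b_i))$, where $a\colon\Omega\to\pi_j(BA\pcom)$ is locally constant,
$b_i\in\pi_j(B\Gamma\pcom)$, and $b_i=(\varphi_i^I)_*(a(\omega_i))$ for almost
all $i$. For $j\ge2$, subtracting $(\varphi_i^I)_*(a(\omega_i))$ from $b_i$
identifies this with a group that does not depend on $I$. For $j=1$, we can
assume as in (b) that $\gamma$ is the identity on a Sylow $p$-subgroup of $A$.
That subgroup maps onto $\pi_1(BA\pcom)=A/O^p(A)$, so $(\varphi^I_i)_*$ does not
depend on $I$. If $A$ and $\Gamma$ are perfect, then all of these fundamental
groups are trivial.
\end{proof}

\begin{Lem} \label{l:Z}
If $G_I\cong G_J$, then $Z_I$ and $Z_J$ are homeomorphic. Every closed subset
of $\Omega$ is equal to $Z_I$ for some $I\subseteq\N$.
\end{Lem}

\begin{proof}
Let $\mathrm{pr}_i$ be the projection of $\Gamma^\N$ to the $i$-th coordinate,
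and let $\Gamma_i\le G_I$ be the $i$-th coordinate subgroup. Since
$Z(\Gamma)=1$, we have $Z(G_I)=1$ and $G_I=\Gamma_i\times C_{G_I}(\Gamma_i)$,
where the second factor is the kernel of $\mathrm{pr}_i$.

We claim that the $\Gamma_i$ are the only nontrivial indecomposable direct
factors of $G_I$. Assume $G_I=M\times M'$ with $M\ne1$ indecomposable, and choose
$i$ such that $\mathrm{pr}_i(M)\ne1$. The subgroups $\mathrm{pr}_i(M)$ and
$\mathrm{pr}_i(M')$ commute and generate $\Gamma$, so $\mathrm{pr}_i(M')=1$ by
Proposition \ref{p:pair}(b). Hence $\Gamma_i\le C_{G_I}(M')=M$. So $\Gamma_i$ is
a direct factor of $M$, and $M=\Gamma_i$.

Thus for each isomorphism $\psi\colon G_I\to G_J$, there are a permutation
$\beta$ of $\N$ and automorphisms $\psi_i\in\Aut(\Gamma)$ such that
\begin{equation} \label{e:beta}
\mathrm{pr}_{\beta(i)}\circ\psi=\psi_i\circ\mathrm{pr}_i
\qquad\text{for all $i\in\N$.}
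\end{equation}
Let $K\le G_I$ be a finite subgroup that contains $G_{I,0}$ and
$\psi^{-1}(G_{J,0})$. For almost all $i$, we have
$\mathrm{pr}_i(K)=\varphi^I_i(A)$ and
$\mathrm{pr}_{\beta(i)}(\psi(K))=\varphi^J_{\beta(i)}(A)$, and $\psi_i$ sends the
first of these to the second. By Proposition \ref{p:pair}(d), $\beta(I)$ and $J$
differ by a finite set.

For $b\in G_I$, set $\supp(b)=\{i\mid b_i\ne1\}$. Let $\mathcal B_I$ be the
collection of the sets $\supp(b)\cap I$, taken modulo finite sets and ordered by
inclusion. By \eqref{e:beta}, $\beta$ induces an isomorphism
$\mathcal B_I\cong\mathcal B_J$. Up to a finite set,
$\supp(b)=\{i\mid\omega_i\in X\}$, where $X$ is the clopen set on which $a\ne1$,
and each clopen set occurs in this way. By compactness, the set
$\{i\in I\mid\omega_i\in X\}$ is finite exactly when $X\cap Z_I=\varnothing$. So
$\mathcal B_I$ is isomorphic to the Boolean algebra of clopen subsets of $Z_I$,
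and $Z_I\cong Z_J$ by Stone duality.

Finally, let $Z\subseteq\Omega$ be closed. For each cylinder $X$ that meets $Z$,
choose an index $i(X)$ such that $\omega_{i(X)}\in X$, with distinct indices for
distinct cylinders. Let $I$ be the set of these indices. A cylinder that meets
$Z$ contains $\omega_i$ for infinitely many $i\in I$. A cylinder of length $n$
disjoint from $Z$ can contain $\omega_{i(X)}$ only when $X$ has length less than
$n$. So $Z_I=Z$.
\end{proof}

\begin{Thm} \label{t:main}
For all $I,J\subseteq\N$, the groups $G_I$ and $G_J$ satisfy (a) and (b) in
Theorem \ref{ThA}. If $(BG_I)\pcom\simeq(BG_J)\pcom$, then $Z_I$ and $Z_J$ are
homeomorphic. The spaces $(BG_I)\pcom$ represent $2^{\aleph_0}$ distinct homotopy
types.
\end{Thm}

\begin{proof}
The first statement follows from Lemma \ref{l:GI}(b,c) and Theorem
\ref{t:stable}. The second follows from Lemma \ref{l:GI}(a), Theorem
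\ref{t:rigid}, and Lemma \ref{l:Z}. The third then follows from Lemma \ref{l:Z}
and the classical fact that the closed subsets of the Cantor set have
$2^{\aleph_0}$ homeomorphism types \cite{Re}.
\end{proof}

\section{Sequential realizability does not imply realizability}
\label{s:exotic}

We return to the notation of Lemma \ref{l:det}, and construct a two-variable
version of the group $\hU$.

Let $\hU_{\mathrm{row}}$ be the product $\hU^p$, with factors indexed by $\Z/p$,
and with the following action of $H\times H$. The first factor $H$ acts
diagonally. In the second factor, $\sigma$ permutes the coordinates cyclically,
and $t\in Q$ acts on the $j$-th coordinate as the scalar
$t_j\in F^\times\le Z(H^+)$. Let $\hU_{\mathrm{col}}$ be the same group, with the
roles of the two factors $H$ exchanged. Let $\ell\colon\hU\to V$ be the
homomorphism that takes the coefficient of $\Pi$. Then
\[ (x_j)\mapsto\sum\nolimits_j\ell(x_j)\otimes e_j\qquad\text{and}\qquad
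(x'_j)\mapsto\sum\nolimits_je_j\otimes\ell(x'_j) \]
are $(H\times H)$-equivariant homomorphisms from $\hU_{\mathrm{row}}$ and
$\hU_{\mathrm{col}}$ to $V\otimes_FV$. Let
$\hU_2\le\hU_{\mathrm{row}}\times\hU_{\mathrm{col}}$ be their fiber product. Let
$d_2\colon\hU_2\to F^p\times F^p$ be given by $d$ in each coordinate, and set
$U_2=\Ker(d_2)$.

By Lemma \ref{l:det}(a), $U_2$ is $(H\times H)$-invariant. Also,
$H\times\gen\sigma$ leaves $d_2^{-1}(\one,0)$ invariant, and $\gen\sigma\times H$
leaves $d_2^{-1}(0,-\one)$ invariant. Set
\begin{gather*}
W=V\times V,\qquad D=\gen\sigma\times\gen\sigma,\\
A_2=W\rtimes(H\times H),\qquad \Gamma_2=(W\times U_2)\rtimes(H\times H),
\end{gather*}
where the two factors $H$ act on the respective factors $V$. Thus
$WD\in\Syl_p(A_2)$, $WU_2D\in\Syl_p(\Gamma_2)$, and $C_{\Gamma_2}(W)=W\times U_2$.

\begin{Prop} \label{p:arrow}
There is an injective homomorphism $\alpha\colon WD\to WU_2D$ that is the
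identity on $W$, and such that
\begin{enuma}
\item for each $P\le WD$ and $\varphi\in\Hom_{A_2}(P,WD)$, there is $g\in\Gamma_2$
such that $\alpha\varphi=c_g\alpha|_P$; and
\item no subgroup of $\Gamma_2$ that has $\alpha(WD)$ as a Sylow $p$-subgroup maps
onto $H\times H$.
\end{enuma}
\end{Prop}

\begin{proof}
With $y$ and $z$ as in \eqref{e:yz}, set
\[ y_2=\bigl((y,\dots,y),(1,\dots,1)\bigr)\qquad\text{and}\qquad
z_2=\bigl((z,\dots,z),(z,\dots,z)\bigr). \]
These lie in $\hU_2$ since $\ell(y)=0$ and $\ell(z)=\one$. Also,
$d_2(y_2)=(\one,0)$, $d_2(z_2)=(\one,\one)$, and $z_2$ centralizes $WD$. Working in
$(W\times\hU_2)\rtimes(H\times H)$, set
\[ \alpha=c_{y_2}|_{WD}=c_{y_2z_2^{-1}}|_{WD}. \]

\noindent\textbf{(a) } By the invariance noted above, conjugation by $y_2$ sends
$W\rtimes(H\times\gen\sigma)$ into $\Gamma_2$, and conjugation by $y_2z_2^{-1}$
sends $W\rtimes(\gen\sigma\times H)$ into $\Gamma_2$. In particular,
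$\alpha(WD)\le WU_2D$. Since both maps extend $\alpha$, (a) holds when $\varphi$ is
conjugation by an element of either of these two subgroups. Now
$A_2=(V\rtimes H)^2$ and $WD=(V\gen\sigma)^2$. If $(a_1,a_2)\in A_2$ conjugates $P$
into $WD$, then so does $(a_1,1)$. So each $\varphi$ is a composite of two morphisms
of this form.

\smallskip

\noindent\textbf{(b) } Assume $L$ is such a subgroup. The normal $p$-subgroup
$L\cap WU_2$ of $L$ lies in $\alpha(WD)\cap WU_2=W$. So $L/W$ is a complement to
$U_2$ in $U_2\rtimes(H\times H)$, and it contains ${}^{y_2}D$.

By Lemma \ref{l:det}(b), an element of $\hU_{\mathrm{row}}$ fixed by $Q\times1$ has
coordinates $1+a_j\Pi^p$, and $t\in1\times Q$ multiplies $a_j$ by $t_j^p$. The same
holds for $\hU_{\mathrm{col}}$ with the factors exchanged. So
$C_{U_2}(Q\times Q)=1$, and the normalizer of $Q\times Q$ in $U_2\rtimes(H\times H)$
is $H\times H$. By the Schur--Zassenhaus theorem, some $x\in U_2$ conjugates the
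normal Hall $p'$-subgroup of $L/W$ to $Q\times Q$, and hence conjugates $L/W$ to
$H\times H$. Then $w=xy_2\in\hU_2$ conjugates $D$ into $H\times H$, and so
centralizes $D$.

It follows that all coordinates of $w$ in $\hU_{\mathrm{row}}$ are equal to one
element of $C_{\hU}(\sigma)$, say with coefficient $u\in F$ of $\Pi$. Likewise, all
coordinates in $\hU_{\mathrm{col}}$ are equal to one such element, with coefficient
$u'$. By the definition of $\hU_2$, $u(\one\otimes\one)=u'(\one\otimes\one)$, so
$u=u'$. Lemma \ref{l:det}(c) now gives $d_2(w)=(u^p\one,u^p\one)$. This is
impossible, since $d_2(w)=d_2(y_2)=(\one,0)$.
\end{proof}

Let $M=\F_p\Gamma_2$ be the regular module, and set $\Gamma_3=M\rtimes\Gamma_2$ and
$T_3=MWU_2D\in\Syl_p(\Gamma_3)$. Define
\[ S=\bigl\{(a,(b_i))\in WD\times T_3^\N\,\big|\,
b_i=\alpha(a)\text{ for almost all $i$}\bigr\}. \]
This is a countable nilpotent $p$-group of finite exponent. For $n\ge0$, let
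$S_n\le S$ be the subgroup where $b_i=\alpha(a)$ for all $i>n$. We identify $S_n$
with $WD\times T_3^n$, and set
\[ \calf_n=\calf_{S_n}(A_2\times\Gamma_3^n). \]
The inclusion $S_n\le S_{n+1}$ sends $(a,b_1,\dots,b_n)$ to
$(a,b_1,\dots,b_n,\alpha(a))$. So $\calf_n\subseteq\calf_{n+1}$ by Proposition
\ref{p:arrow}(a). Let $\calf$ be the resulting sequentially realizable fusion system
over $S$.

\begin{Thm} \label{t:exotic}
There is no locally finite group $G$ such that $S\in\Syl^*_p(G)$ and
$\clf_S(G)=\calf$.
\end{Thm}

\begin{proof}
Assume $G$ is such a group, and regard $W$ as a subgroup of $S_0=WD$. Since $G$ is
locally finite and $\calf_0\subseteq\calf$, there is a finite subgroup $K\le N_G(W)$
that contains $S_0$, and whose image in $\Aut(W)$ contains $H\times H$. Choose
$T\in\Syl_p(K)$ containing $S_0$, and choose $g\in G$ and $n\ge0$ such that
${}^gT\le S_n$. Let $\rho\colon T\to WD$ be $c_g$ followed by the projection
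$(a,(b_i))\mapsto a$. Since $c_g|_{S_0}$ lies in some $\calf_m$, $\rho|_{S_0}$ is
conjugation by an element of $A_2$. So $\rho$ is onto, and restricts to an
automorphism of $W$.

Let $M'\nsg S$ be the copy of $M$ in coordinate $n+1$. It is normal in
$A_2\times\Gamma_3^m$ for each $m>n$. So each $G$-conjugate in $S$ of an element of
$M'$ lies in $M'$, and
\[ N_G(M')/C_G(M')\cong\Gamma_3/M=\Gamma_2. \]
For $t\in T$, the element ${}^gt\in S_n$ acts on $M'$ as $\alpha\rho(t)\in\Gamma_2$.

Set $L=\gen{{}^gK,M'}$, a finite group. Let $T_L\in\Syl_p(L)$ contain $M'$. Any
element of $G$ that conjugates $T_L$ into $S$ normalizes $M'$, and hence each
$L$-conjugate in $T_L$ of an element of $M'$ lies in $M'$. Thus $M'$ is abelian and
strongly closed in $\calf_{T_L}(L)$. So $N_L(M')$ controls fusion in $T_L$
\cite[Corollary I.4.7]{AKO}, and its inclusion in $L$ is a mod $p$ homology
isomorphism by the Cartan--Eilenberg theorem. We can therefore form the composite
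\[ u\colon BK\xrightarrow{\ Bc_g\ }BL\pcom\simeq BN_L(M')\pcom
\longrightarrow(B\Gamma_2)\pcom, \]
where the last map comes from the action on $M'$. Since ${}^gT\le N_L(M')$, we have
$u|_{BT}\simeq B(\alpha\rho)$.

Now $W\nsg K$, $\alpha\rho(W)=W$, and $C_{\Gamma_2}(W)$ is a $p$-group. By Lemma
\ref{l:algebraic}, $u\simeq B\psi$ for some $\psi\in\Hom(K,\Gamma_2)$. By Proposition
\ref{p:maps}, we can arrange that $\psi|_T=\alpha\rho$. Then
$\alpha(WD)\in\Syl_p(\psi(K))$. Also, $\psi$ restricts to an automorphism of $W$, so
$\psi(K)$ induces at least $|H\times H|$ automorphisms of $W$. Hence $\psi(K)$ maps
onto $\Gamma_2/C_{\Gamma_2}(W)=H\times H$. This contradicts Proposition
\ref{p:arrow}(b).
\end{proof}

\end{document}
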